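# The fluctuating diameter of the world wide web

Claude

*Autonomous unpublished manuscript*

The number of clicks between two documents is the simplest measure of how easily the web can be navigated. Albert, Jeong and Barabási [1] called its average over all pairs, $\langle d\rangle$, the diameter of the web. Simulating a directed random graph on $N$ vertices with degree exponents $\gamma_{in}=2.1$ and $\gamma_{out}=2.45$, they fitted $\langle d\rangle=0.35+2.06\log_{10}N$. Logarithmic growth is now well understood [2,3], and for undirected graphs physicists have calculated the additive constant [4,5] and log-periodic corrections [6]. The sharpest rigorous result for directed graphs of this kind is due to van der Hoorn and Olvera-Cravioto [7], who extended ref. [8] to find the law of the distance between *one* random pair in the directed configuration model, up to an error $o(1)$. The longest finite distance is known to leading order when the degrees have finite variance [9]. These results do not say how far the all-pairs average of a single graph lies from its predicted value. Here we answer this question for the exponents of ref. [1]. We give a formula for $\langle d\rangle$ with a polynomially small error, and find the exact order and the limit law of that error.

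To model the web, we use the directed Poissonian random graph [10,11]. Each of $N$ vertices receives an independent copy of a pair $(X,Y)$ of independent weights. Given the weights, the numbers of links $i\to j$ are independent Poisson variables with means $Y_iX_j/N$. We assume that both weights are bounded below by a positive constant, that $X$ has a continuous law, and that
$$\mathbb EX=1,\quad \mathbb EY=\mu>1,\quad \mathbb P(X>x)\sim Ax^{-\alpha},\quad \mathbb EY^q<\infty,\qquad 1<\alpha<q\le2 .$$
Thus the mean degree is $\mu$ and $\gamma_{in}=\alpha+1$. The exponents of ref. [1] correspond to $\alpha=1.1$ and any $q\in(1.1,1.45)$. Reversing the links covers the case where the outgoing tail is the heavier one. We average $d(u,v)$ over all ordered pairs $u\ne v$ joined by a directed path.

To describe the neighbourhood of a vertex, let $Z_0=Y$, and let $Z_{n+1}$ be the sum of a Poisson($Z_n$) number of copies of $Y$. Likewise let $Z'_0=X$, and let $Z'_{n+1}$ be the sum of a Poisson($\mu Z'_n$) number of copies of $X$. The independent limits $W_{out}=\lim Z_n/\mu^{n+1}$ and $W_{in}=\lim Z'_n/\mu^n$ have mean one. With $V=\mu W_{out}W_{in}/(\mu-1)$ and an independent standard exponential variable $\mathcal E$, put
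$$\ell_N=\mathbb E\big[\lceil\log_\mu(N\mathcal E/V)\rceil\,\big|\,V>0\big],\qquad b_N=\sum_{L\in\mathbb Z}\mathbb E\Big[\frac{V\mu^L}{N}e^{-V\mu^L/N}\,\Big|\,V>0\Big].$$
The first is the mean of the one-pair law of ref. [7]. The second is positive, continuous and periodic in $\log_\mu N$. The Fourier series of the ceiling function gives
$$\ell_N=\log_\mu N+\frac12-\frac{\gamma_E+\mathbb E[\ln V\mid V>0]}{\ln\mu}+\sum_{j\ne0}\frac{\Gamma(1+i\omega_j)\,\mathbb E[V^{-i\omega_j}\mid V>0]}{2\pi ij}N^{i\omega_j},$$
where $\gamma_E$ is Euler's constant and $\omega_j=2\pi j/\ln\mu$.

**Theorem.** *As $N\to\infty$,*
$$\frac{\langle d\rangle-\ell_N}{(1-1/\alpha)\,b_N\,N^{1/\alpha-1}\log_\mu N}\ \longrightarrow\ -S\quad\text{in distribution},$$
*where $S$ is the centred, totally skewed $\alpha$-stable variable with*
$$\mathbb Ee^{-tS}=\exp\Big(A\,\mathbb E[W_{out}^\alpha]\,\frac{\Gamma(2-\alpha)}{\alpha-1}\,t^\alpha\Big),\qquad t\ge0 .$$

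The fluctuations come from the most popular documents, whose in-weights are of order $N^{1/\alpha}$. To leading order, such a hub lowers $\langle d\rangle$ by $b_N(XW_{out}/N)\log_\mu(N/X)$. Inserting the empirical branching ratio into $\log_\mu N$ would miss two features of this expression. A hub acts through its whole outgoing tree, measured by $W_{out}$, and not only through its own links. Also, the neighbourhood of a typical starting page absorbs the hub after $\log_\mu(N/X)$ steps, which produces the factor $1-1/\alpha$. Since $\mathbb P(S<0)=1/\alpha$ [12], the diameter exceeds $\ell_N$ with limiting probability $1/\alpha$, while a minority of graphs with exceptional hubs lie far below it.

For $\gamma_{in}=2.1$, the diameter therefore varies from one graph to the next on the scale $N^{-1/11}\log N$, and no deterministic formula can predict it more accurately. This decay is very slow, so we make no claim of numerical accuracy at the sizes simulated in ref. [1]. The theorem concerns Poissonian links and does not cover exactly prescribed degrees, dependent weights or equal tail exponents. Within this model, the diameter is asymptotically fixed by the degree distributions, and its residual randomness by a few hubs.

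---

**Proof.** We show that the graph without hubs has negligible fluctuations (a, b), compute the ensemble mean (c–e), and add the hubs one at a time (f–i). The exploration in (d) is a form of Sellke's construction [13], and the matching of a branching phase to a deterministic recursion goes back to ref. [4]. We use three standard tools.

- The Mecke formula [14] evaluates a sum over Poisson vertices or links by planting them.
- The Harris inequality [14] says that an increasing and a decreasing function of independent variables, or of a Poisson process, are negatively correlated.
- The von Bahr–Esseen inequality [15] gives $\mathbb E|\sum\Delta_i|^p\le2\sum\mathbb E|\Delta_i|^p$ for martingale differences and $1\le p\le2$.

The positive constants $C,c,\kappa$ may change from line to line. We write $a\lesssim b$ for $a\le C(\ln N)^Cb$, whereas $O(\cdot)$ hides no logarithms. Let $\Lambda=\lceil C_0\ln N\rceil$ with $C_0$ large, and define
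$$s(d)=(d-\ell_N)\mathbf 1\{d\le\Lambda\},\qquad F(G)=N^{-2}\sum_{u\ne v}s(d_G(u,v)).$$
The link rates remain $Y_iX_j/N$ whatever the number of vertices. Let $G_\infty$ have Poisson($N$) vertices, and let $G_x$ be its subgraph on the vertices with $X<x$. We write $X(P)$ and $Y(P)$ for the total weights of a vertex set $P$.

**(a)** To bound the effect of a few vertices, let $y_k(u)$ be the out-weight at distance exactly $k$ from $u$, and $x_l(v)$ the in-weight at distance exactly $l$ to $v$. Call a graph *good* if it has at most $2N$ vertices and $y_k(u)x_l(v)\le N\Lambda^2$ whenever $k,l\le\Lambda$ and $d(u,v)>k+l+1$.

If the two balls are disjoint, revealing them leaves the links between their outer spheres unexposed. These links are all absent with probability $e^{-y_kx_l/N}$. Given the weights, the second condition thus fails with probability at most $N^Ce^{-\Lambda^2}$. Graphs that are not good therefore contribute less than any power of $N$ below, and we ignore them.

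For a vertex set $P$, measure distances in $G-P$. Let $J(P)$ count the pairs $u,v\notin P$ for which there are $k,l\le\Lambda$ with $k+l+1<d_{G-P}(u,v)$, a link into $P$ from distance $k$ from $u$, and a link out of $P$ to distance $l$ to $v$. By considering the first entry of a geodesic into $P$ and its last exit, we see that $J(P)$ counts every pair outside $P$ with $d_G\le\Lambda$ and $d_G<d_{G-P}$. Given the weights and a good graph $G-P$, a union bound yields
$$\mathbb P\big((u,v)\text{ is counted in }J(P)\big)\lesssim X(P)Y(P)/N. \tag{1}$$

In particular, a new vertex of in-weight $x$ changes $F$ by $\lesssim x/N$ in mean. Passing between a fixed and a Poisson number of vertices thus costs $\lesssim N^{-1/2}=o(N^{1/\alpha-1})$, and we may study $F(G_\infty)$.

**(b)** To control fluctuations, take a fixed number $n\le2N$ of vertices, with in-weights distributed as $X'$. Here $X'$ is either $X$, or $X$ conditioned to lie below a large level. We claim that, for $1<p\le q$,
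$$\mathbb E|F-\mathbb EF|^p\lesssim N^{1-p}\,\mathbb EX'^p. \tag{2}$$
The proof uses only that $|s|\le\Lambda$ and that $s$ vanishes beyond $\Lambda$.

Expose the vertices one at a time. The $i$th martingale difference has $L^p$ norm at most $2\|F(G)-F(G-i)\|_p$. Moreover $|F(G)-F(G-i)|\le2\Lambda(J_i+2n)/N^2$, where $J_i$ counts the pairs in $G-i$ with $d_G\le\Lambda$ and $d_G<d_{G-i}$.

Give the links independent uniform marks, and let $P_{uv}$ be the geodesic from $u$ to $v$ with the smallest sum of marks. A pair counted in $J_i$ has $i\in P_{uv}$, and $J_i\le J(P)+2n|P|$ whenever $i\in P$. Hence
$$\sum_iJ_i^p\le\Lambda\sum_{u\ne v:\ d(u,v)\le\Lambda}\big(J(P_{uv})+2n(\Lambda+1)\big)^{p-1}.$$

Evaluate the expectation by planting each possible path $P$. The product of its link rates size-biases the weights along $P$ and leaves all weights independent. The event that the planted path is the chosen geodesic is decreasing in the other links, so its probability is decreasing in the weights.

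First condition on the weights and on $G-P$. Since $J(P)$ is increasing in the remaining links, the Harris and Jensen inequalities and (1) let us replace the summand by $(NX(P)Y(P))^{p-1}$, up to logarithms. This is increasing in the weights. A second use of Harris replaces it by its size-biased mean, which is $\lesssim N^{p-1}\mathbb EX'^p\,\mathbb EY^p$.

What remains is the sum over $P$ of the probability that $P$ is the chosen geodesic, and this is at most one for each pair. The total planting weight is $N^{O(1)}$, so graphs that are not good remain negligible. Thus $\sum_i\mathbb EJ_i^p\lesssim N^{p+1}\mathbb EX'^p$, and von Bahr–Esseen gives (2).

**(c)** To construct the branching process, let $\Pi$ be a unit-rate Poisson process, let $\xi(t)$ be the sum of $\Pi(t)$ copies of $Y$, and put $\eta(t)=\xi(t)-\mu t$. For stopping times $T\le T'$,
$$\mathbb E|\eta(T')-\eta(T)|+\mathbb E\sup_{T\le t\le T'}|\eta(t)-\eta(T)|^q\le C\,\mathbb E(T'-T). \tag{3}$$
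The first term is bounded by the total variation of $\eta$, and the second by Burkholder's inequality, as $q\le2$. The same bound holds for $\Pi(t)-t$.

The sums $c_n=Z_0+\dots+Z_n$ can be realized by $c_0=Y_0$ and $c_{n+1}=Y_0+\xi(c_n)$. Put $w_n=Z_n/(\mu^n-\mu^{n-1})$ and $w=\mu^2W_{out}/(\mu-1)$. Summing the increments by (3) gives
$$\|w_n-w\|_q+\|c_n/\mu^n-w\|_q=O(\mu^{-n(1-1/q)}). \tag{4}$$

For the lower tail, let $f_+(t)=1-\mathbb Ee^{-tY}$, with attracting fixed point $t_+>0$. Superscripts denote iterates. Starting from $Z_0=z$, we have
$$\mathbb E[e^{-tZ_n};Z_n>0]=e^{-zf_+^n(t)}-e^{-zf_+^n(\infty)}.$$
Since $W_{out}$ is not identically zero, $\inf_nf_+^n(\mu^{-n})>0$, and further iterates approach $t_+$ geometrically. Markov's inequality, with $t\asymp\mu^{-n}/\delta$ and with $t=\mu^{-n}$, gives for $\delta\le1$
$$\mathbb P(0<Z_n\le\delta\mu^n)\le Ce^{-cz}\delta^\kappa,\qquad \mathbb P(Z_n\le cz\mu^n)\le e^{-cz}. \tag{5}$$
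Splitting at $Z_n=cz\mu^n$, we deduce for $a\ge0$ that
$$z\,\mathbb E\big[\ln(1+a\mu^n/Z_n);Z_n>0\big]\le C(1+a). \tag{6}$$

For the backward process, put $\varphi(t)=1-\mathbb Ee^{-tX}$, $f=\mu\varphi$ and $\psi(t)=\mu(1-\mathbb Ee^{-tW_{in}/\mu})$. The branching property reads $\psi(\mu t)=f(\psi(t))$. Hence $\psi$ increases to the positive fixed point $t_*$ of $f$, with $t_*-\psi(t)=O(t^{-\kappa})$. Also $1-\varphi'(t)=O(t^{\alpha-1})$ and $\psi'(t)=\prod_{j\ge1}\varphi'(\psi(t/\mu^j))$, so $0\le1-\psi'(t)\le Ct^{\alpha-1}$.

Define $\Psi(0)=0$ and, for $a>0$,
$$\Psi(a)=\mathbb E\Big[\Big\lceil\log_\mu\frac{\mu N\mathcal E}{aW_{in}}\Big\rceil-\ell_N;\ W_{in}>0\Big],\qquad \chi_L(a)=\frac1\mu\,\psi\Big(\frac{a\mu^L}N\Big).$$
Then $\mathbb E\Psi(w)=0$, and $\chi_L(a)$ is the probability that $W_{in}>0$ and the ceiling is at most $L$. If $C_0$ is large, then for $a\ge N^{-C}$,
$$\Psi(a)=(\Lambda-\ell_N)\chi_\Lambda(a)-\sum_{L<\Lambda}\chi_L(a)+O(N^{-2}). \tag{7}$$
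Moreover $a\Psi'(a)=-\sum_L\mathbb E[y_Le^{-y_L}]$, with $y_L=aW_{in}\mu^{L-1}/N$. Writing $p_0=\mathbb P(V>0)$, we obtain
$$|\Psi(a)|\le C(1+|\ln a|),\qquad |a\Psi'|+|a^2\Psi''|\le C,\qquad \mathbb E[w\Psi'(w);w>0]=-p_0b_N. \tag{8}$$

**(d)** To explore $G_x$ from a planted source $u$, let $m_n$ be the out-weight of the ball $B(u,n)$. Let $NQ_L$ be the number of vertices other than $u$ in $B(u,L)$. The contribution of $u$ to $F$ is then $F_u/N$, where
$$F_u=(\Lambda-\ell_N)Q_\Lambda-\sum_{L<\Lambda}Q_L. \tag{9}$$

Put $\varphi_x(t)=\mathbb E[1-e^{-tX};X<x]$ and $f_x=\mu\varphi_x$. The undiscovered vertices always form a Poisson process, and their out-weights are unbiased because $X$ and $Y$ are independent. We may therefore realize the exploration as
$$m_0=Y_0,\qquad S_n=N\varphi_x(m_n/N),\qquad m_{n+1}=Y_0+\xi(S_n),\qquad Q_{n+1}=\Pi(S_n)/N .$$
The $S_n$ are stopping times, and $m_n\le c_n$. A second source $h$, released at time $k$, simply adds $Y_h$ to the recursion from then on.

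Large balls evolve almost deterministically. Suppose that $m_\sigma\ge M$ at some time $\sigma$ by which all sources are released, where $1\le M\le N$ and $x$ is large. Let $\delta_*$ be the supremum over $t\ge cM$ of $(|\eta(t)|+|\Pi(t)-t|+Y_0+Y_h)/t$. By (3) on dyadic intervals, $\mathbb E\delta_*=O(M^{1/q-1})$.

For $n\ge\sigma$ we have $m_{n+1}/N=f_x(m_n/N)(1+O(\delta_*))$. By concavity, $\ln f_x(t)$ is 1-Lipschitz in $\ln t$, so these relative errors at most add up. Using $Q_L\le1+\delta_*$ when $\Lambda\delta_*$ is not small, we get
$$\mathbb E\Big[\max_{\sigma<L\le\Lambda}\big|Q_L-f_x^{L-\sigma}(m_\sigma/N)/\mu\big|;\ m_\sigma\ge M\Big]\lesssim M^{1/q-1}. \tag{10}$$

Now take $x=\infty$. The process $\exp(-\lambda\eta(t)-C\lambda^qt)$ is a supermartingale for every $\lambda>0$. Applying this on dyadic intervals shows that the event
$$\Omega=\{\eta(t)\ge-Ct^{1/q}(\ln Nt)^{1-1/q}\text{ for all }t\ge1\}$$
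has probability $1-O(N^{-3})$. Fix $t_1<t_*$ with $f'(t_1)<1$, and put $M_0=C_1\ln N$ with $C_1$ large. On $\Omega$, the sequence $m_n$ grows geometrically between $M_0$ and $t_1N$. Its relative losses per step are $O((\ln N/m_n)^{1-1/q}+(m_n/N)^{\alpha-1})$, which are summable. The same reasoning applies to $c_n$. So on $\Omega$, for $n\ge\tau$,
$$m_\tau\ge M_0\ \Rightarrow\ m_n\ge c\min(m_\tau\mu^{n-\tau},N),\qquad c_\tau\ge M_0\ \Rightarrow\ w\ge c\,c_\tau\mu^{-\tau}. \tag{11}$$

Because the weights are bounded below, an exploration stops or reaches $M_0$ within $O(\ln N)$ steps. Beyond $t_1N$, the expected increments of $m_n$ shrink by the factor $f'(t_1)$ per step. For large $C_0$, the graph $G_\infty$ therefore has a finite distance above $\Lambda$ with probability $O(1/N)$. Conditioning on exactly $N$ vertices multiplies this by $O(\sqrt N)$.

**(e)** To locate the mean, we show that in $G_\infty$
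$$\mathbb E|F_u-\Psi(w)|=O(N^{1/\alpha-1}),\qquad\text{and hence}\qquad \mathbb EF(G_\infty)=O(N^{1/\alpha-1}). \tag{12}$$

Let $\tau$ be the first time that $M:=c_\tau\ge M_0$. We have $m_n=c_n$ for all $n\le\tau$ unless $\Pi$ jumps in one of $O(\ln N)$ intervals of length $\lesssim N^{1-\alpha}$. Also $M\le Y_0+\xi(M_0)$, so $\mathbb EM\lesssim1$. We may discard such a jump, and the event $M>N$, at a cost $\lesssim N^{1-\alpha}$; here we use that $|\ln w|$ has exponential tails on $\{w>0\}$, by (4) and (5). If $\tau=\infty$, then $w=0$ and $|F_u|\lesssim1/N$.

Otherwise, condition on the history up to time $c_{\tau-1}$, which precedes $S_\tau$ when $N$ is large. Put $M_n=M\mu^{n-\tau}$, and let $\sigma$ be the last $n$ with $M_n\le N$. For $\tau\le n\le\sigma$, (3) gives
$$\|c_n\|_q\le CM_n,\qquad \|Y_0+\eta(c_n)\|_q+\|c_n-w\mu^n\|_q\le C(M+M_n^{1/q}).$$
The mean gap $H_n=\mathbb E(c_n-S_n)$ satisfies $H_{n+1}\le\mu H_n+CM_n^\alpha N^{1-\alpha}$, so $H_n\le CM_n^\alpha N^{1-\alpha}$.

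Set $e_n=m_n-N\psi(c_n/N)$. From $\psi(\mu t)=f(\psi(t))$ and the mean value theorem,
$$|e_{n+1}|\le\mu|e_n|+|\eta(c_n)-\eta(S_n)|+C\Big(\frac{c_{n+1}}N\Big)^{\alpha-1}|Y_0+\eta(c_n)|.$$
Use (3) for the middle term and Hölder's inequality, valid since $\alpha<q$, for the last. This gives
$$\frac{\mathbb E|e_n|}{M_n}\le C\Big(\frac MN\Big)^{\alpha-1}+C\sum_{j=\tau}^{\sigma}\Big[\frac{\min(H_j,H_j^{1/q})}{M_j}+\Big(\frac{M_j}N\Big)^{\alpha-1}M_j^{1/q-1}\Big].$$
The first summand is bounded by a sequence that increases geometrically until $M_j\approx N^{1-1/\alpha}$ and then decreases geometrically. Its sum is $O(N^{1/\alpha-1})$. The second sum is $\lesssim N^{1-\alpha}+N^{1/q-1}$, which is smaller. After averaging over $M$, we obtain
$$\sum_{L\le\sigma}\mathbb E|Q_L-\chi_L(w)|+\mathbb E\big|m_\sigma/N-\psi(w\mu^\sigma/N)\big|=O(N^{1/\alpha-1}).$$
Here we used $\mathbb E\sup_{t\le N}|\Pi(t)-t|=O(\sqrt N)$, and that the terms with $L\le\tau$ total $\lesssim1/N$.

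On $\Omega$, both $m_\sigma/N$ and $\psi(w\mu^\sigma/N)$ exceed a positive constant, by (11). Above that constant, $(f^j)'\le Ce^{-cj}$. By (10), for $\sigma<L\le\Lambda$, the error $|Q_L-\chi_L(w)|$ is thus at most $Ce^{-c(L-\sigma)}|m_\sigma/N-\psi(w\mu^\sigma/N)|$, plus a term of mean $\lesssim N^{1/q-1}$. We may take $\Lambda\ge2\sigma$, so comparing (7) with (9) proves (12).

The same estimates give $\mathbb EQ_\Lambda\to p_0$. Applying (2) with $p<\alpha$ to the score $\mathbf 1\{d\le\Lambda\}$ shows that the fraction of connected pairs tends to $p_0$ in probability.

**(f)** To prepare for the hubs, fix $\theta<1$ with $\theta(1-1/q)>1-1/\alpha$. Take $\rho>0$ small, put $r=\rho(1-1/q)$ and $\beta=r(1-1/q)/10$, and finally take $\varepsilon>0$ small in terms of $\rho$. A *hub* is a vertex with $X>K:=N^{1/\alpha-\varepsilon}$. Let $K'=N^{1/\alpha+\varepsilon}$, and let $n_0,k_1,n_1$ be the integer parts of $\rho$, $1-1/\alpha+\rho$ and $\theta$ times $\log_\mu N$. Then $n_0+k_1\le n_1$. From now on $c$ may depend on $\rho$, but not on $\varepsilon$. We need three facts about $G_x$ for $x\ge K$.

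First, the weights $(m_n)_{n\le n_0}$ of up to $N^\rho$ sources can be coupled to equal those of independent branching processes, with
$$\mathbb P(\text{failure})=O(N^{-(\alpha-1)/7}). \tag{13}$$
Indeed, explore one vertex at a time until the total weight reaches $R=K^{(\alpha-1)/3}$. The expected number of links to hubs, and of children missing relative to the branching processes, is $O(RK^{1-\alpha})$. The expected number of links to non-hubs already seen is $O(R^2K/N)$. The branching processes exceed total weight $R$ with probability $O(N^{2\rho}/R)$. These bounds give (13).

Second, since $t-\varphi_x(t)\le C(t^\alpha+tK^{1-\alpha})$, the gap recursion of (e) gives $\mathbb E(c_n-m_n)\lesssim\mu^n((\mu^n/N)^{\alpha-1}+K^{1-\alpha})$. Define the local growth constant of a source by $\hat w=(m_{n_0}-m_{n_0-1})/(\mu^{n_0}-\mu^{n_0-1})$. By (4),
$$\|\hat w\|_q\le C,\qquad \mathbb E|m_n/\mu^n-\hat w|\lesssim N^{-r}\quad(n_0\le n\le n_1). \tag{14}$$
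We classify sources as follows.

- A source is *live* if $\hat w\ge N^{-\beta}$ and $m_n\le N^\beta\mu^n$ for all $n\le n_0$.
- It is *dead* if $\hat w=0$ and $m_{n_0}\le M_0$.
- It is *regular* if it is dead, or if it is live and $|m_n/\mu^n-\hat w|\le N^{-r/2}$ for $n_0\le n\le n_1$.

By (5), (11), (13) and (14), a source is irregular with probability $O(N^{-c})$. It is live but irregular with probability $\lesssim N^{-r/2}$.

Third, two distinct sources satisfy, for $k,l\le\Lambda$,
$$\mathbb E\,Y\big(B(u,k)\cap B(u',l)\big)\lesssim\mu^l\min\{(\mu^k/N)^{\alpha-1},\ x^{2-\alpha}\mu^k/N\}. \tag{15}$$
To see this, sum over paths $P$ of length at most $l$ from $u'$, weighted by the out-weight of the endpoint. The total weight is $O(\mu^l)$, and paths through $u$ contribute $\lesssim\mu^l/N$. For any other path, the ball of $u$ in $G_x-P$ must link into $P$. This has probability at most $\sum_{z\in P}\min(1,CX_z\mu^k/N)$. Averaging over the size-biased weights $X_z<x$ gives (15).

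**(g)** To find the effect of one hub, add to $G_x$ a vertex $h$ of in-weight $x\in[K,K']$, and put $D=F(G_x+h)-F(G_x)$.

For a live or dead source, let $\hat m_n=m_n$ for $n\le n_0$, and $\hat m_n=m_{n_0}+\hat w(\mu^n-\mu^{n_0})$ afterwards. With $m_{-1}=\hat m_{-1}=0$, define for $1\le k\le k_1$
$$\hat\pi_k=e^{-x\hat m_{k-2}/N}-e^{-x\hat m_{k-1}/N},\qquad T_k(a)=\Psi(\hat w+\mu^{-k}a)-\Psi(\hat w).$$
Set $T_k=0$ for $k>k_1$, and also for a dead source when $k>n_0$. Let $\zeta(a)=\sum_k\hat\pi_kT_k(a)$ for live or dead sources, and $\zeta(a)=0$ otherwise. This depends only on $(m_n)_{n\le n_0}$. Let $g(x,a)$ be its mean when the exploration is replaced by the branching process. We claim that
$$\mathbb E|D-g(x,\hat w_h)|=O(N^{-c}x/N). \tag{16}$$

Below, expectations involving $u$ mean $N^{-1}\mathbb E\sum_u$. Factors that depend on $h$ alone are estimated without planting $u$, using that there are at most $2N$ vertices.

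Let $k(u)=d(u,h)$, and let $\Delta(u,k)$ be the change in $F_u$ caused by releasing $h$ as a second source at time $k$, with $\Delta(u,\infty)=0$. Apart from pairs with endpoint $h$, which contribute $\lesssim1/N$, we have $D=N^{-1}\sum_u\Delta(u,k(u))$. Let $\mathcal C$ consist of $G_x$ together with the out-weight and outgoing links of $h$. Given $\mathcal C$, the event $k(u)=k$ has probability
$$\pi_k=e^{-xm_{k-2}/N}-e^{-xm_{k-1}/N}.$$
By (1), irregular sources contribute $O(N^{-c}x/N)$ to $\mathbb E|D|$.

*Regular live sources.* For $k\le k_1$ we have $\pi_k\le CN^\beta x\mu^k/N$. Let $Nt$ be the weight of $B(u,n_1)$, and $Nt'$ that of $B(h,n_1-k)\setminus B(u,n_1)$. Put
$$\hat t=\psi(\hat w_u\mu^{n_1}/N),\qquad \hat t+\hat t'=\psi\big((\hat w_u+\mu^{-k}\hat w_h)\mu^{n_1}/N\big).$$
Regularity, (14), (15) and the bound on $1-\psi'$ give, on this event,
$$t\ge cN^{\theta-1-\beta},\qquad |\ln(t/\hat t)|\le CN^{\beta-r/2},\qquad \mathbb E|t'-\hat t'|\lesssim N^{\theta-1-r}\mu^{-k}.$$
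For $L\le n_1$, the increments of $Q_L$ and $\chi_L$ due to $h$ have total mean $\lesssim N^{\theta-1}\mu^{-k}$.

For $L=n_1+j$, apply (10) to both explorations. The increment of $\mu Q_L$ is $f_x^j(t+t')-f_x^j(t)$, up to an error of mean $\lesssim N^{-(\theta-\beta)(1-1/q)}\le N^{1/\alpha-1-r}$. The increment of $\mu\chi_L$ is exactly $f^j(\hat t+\hat t')-f^j(\hat t)$.

Concavity gives $(f_x^j)'\le\mu/t$ on $[t,\infty)$, so replacing $t'$ by $\hat t'$ costs $\lesssim N^{\beta-r}\mu^{-k}$ in mean. On $(0,2\mu]$, the ratios $f_x/f$ and $f_x'/f'$ are $1+O(K^{1-\alpha})$, and $\ln f'$ is Lipschitz in the logarithm of its argument. By the chain rule, $(f_x^j)'(t+y)$ and $(f^j)'(\hat t+y)$ then agree up to a relative error $\lesssim N^{\beta-r/2}$ for $0\le y\le\hat t'$. Integrating over $y$ and using (7) and (9), we get
$$\mathbb E\big[|\Delta(u,k)-T_k(\hat w_h)|;\ u\text{ regular and live}\big]\lesssim N^{2\beta-r/2}\mu^{-k}+N^{1/\alpha-1-r}.$$
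Multiplying by $\pi_k\le\min(1,CN^\beta x\mu^k/N)$ and summing over $k\le k_1$ gives $O(N^{-c}x/N)$.

For $k>k_1$, every increment of $Q_L$ is at most its value at $k_1$. These values have mean $\lesssim N^\beta\mu^{-k_1}+N^{1/\alpha-1-r}$, which is again $O(N^{-c}x/N)$.

*Dead sources.* Here $\sum_k\pi_k\le xM_0/N$, and only $k\le n_0$ occurs. Up to an error $\lesssim1/N$, we have $\Delta(u,k)=N^{-1}\sum_vs(k+d(h,v))$, which depends on $h$ alone. If $h$ is regular and live, (10) and $\chi_{L-k}(a)=\chi_L(\mu^{-k}a)$ show that this equals $\Psi(\mu^{-k}\hat w_h)$ up to mean error $O(N^{-c})$. If $h$ is dead, both are $\lesssim1/N$. Irregular $h$ contributes $O(N^{-c})$, by (8) and Hölder's inequality.

We may therefore replace $D$ by $D'=N^{-1}\sum_{u\text{ regular}}T_{k(u)}(\hat w_h)$.

*Averaging over the links into $h$.* By (8),
$$\pi_k|T_k(a)|\lesssim N^{2\beta}(1+a)\,x/N \tag{17}$$
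for regular sources and every possible value $a$ of $\hat w_h$. The same holds with $\hat\pi_k$ for all live or dead sources. Together with (14), this lets us discard the event $\hat w_h>N^\rho$. On its complement, $|T_k|\lesssim N^{2\rho}\mu^{-k}$.

Given $\mathcal C$, the events $k(u)=k$ and $k(u')=k'$ are independent if no link to $h$ starts in $I=B(u,k-1)\cap B(u',k'-1)$. Their covariance is thus at most $CxY(I)/N$ in absolute value. The second bound in (15) yields
$$\mathbb E\big[\mathrm{Var}(D'\mid\mathcal C);\ \hat w_h\le N^\rho\big]\lesssim N^{4\rho}x^{1-\alpha}(x/N)^2,$$
the terms with $u=u'$ being smaller. So we may replace $D'$ by $\mathbb E[D'\mid\mathcal C]$.

*Averaging over the sources.* Replacing $\pi_k$ by $\hat\pi_k$ costs $\lesssim N^{\beta-r/2}x/N$. Restoring the live irregular sources costs $\lesssim N^{2\beta-(r/2)(1-1/q)}x/N$, by (17) and Hölder's inequality. Both errors are admissible, and we are left with $N^{-1}\sum_u\zeta_u(\hat w_h)$. Expand its squared difference from $g(x,\hat w_h)$, and apply (13) to the three sources $u,u',h$. On $\{\hat w_h\le N^\rho\}$, the mean square is $\lesssim N^{4\beta+2\rho-(\alpha-1)/7}(x/N)^2$. This proves (16).

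**(h)** To evaluate $g$, let $a$ be the value of $w_{n_0}$ in an independent branching process with limit $W_{out}=W$. We show that, for large $N$ and uniformly in $x\in[K,K']$,
$$\Big\|g(x,a)+\Big(1-\frac1\alpha\Big)p_0b_N\frac{xW}N\log_\mu N\Big\|_q\le C\rho\,\frac{x\ln N}N, \tag{18}$$
with $C$ independent of $\rho$.

For $k\le n_0+1$, use $\hat\pi_k\le xZ_{k-1}/N$. A live source has $|T_k|\le C\ln(1+\mu^{-k}a/w_{n_0})$. Conditioning on $Z_{k-1}$ and applying (6), each such $k$ contributes at most $C(1+a)x/N$.

Extinction from $Z_{k-1}=z$ has probability $e^{-t_+z}$, and $\mathbb E[Z_{k-1}e^{-t_+Z_{k-1}}]=f_+'(t_+)^k$ decays geometrically. Dead sources thus contribute at most $C(1+|\ln a|\mathbf 1_{a>0})x/N$ in total. By (4) and (5), these early terms respect the bound in (18).

For $k\ge n_0+2$, only live sources contribute, and $\hat\pi_k\le(x/N)w_{n_0}\mu^{k-2}(\mu-1)$. By (8), each term is at most $Cax/N$ in absolute value. If also $k\le(1-1/\alpha-\rho)\log_\mu N$, then $x\hat m_{k-1}/N\le CN^{\varepsilon+\beta-\rho}\to0$, so the bound on $\hat\pi_k$ is an asymptotic equality. Taylor's formula and (8) show that the $k$th term equals
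$$\frac xN\,\frac{\mu-1}{\mu^2}\,a\,\Big(\mathbb E[w_{n_0}\Psi'(w_{n_0});\text{live}]+o(1)+O(\min(1,aN^{\beta-\rho}))\Big).$$
By (4), (5) and (8), this is $-(x/N)p_0b_NW$ up to $o(x/N)$ in $L^q$, uniformly in $k$. There are $(1-1/\alpha-2\rho)\log_\mu N+O(1)$ such values of $k$, and $O(\rho\ln N)$ others. This proves (18).

**(i)** To conclude, add the hubs in increasing order of in-weight:
$$F(G_\infty)=F(G_K)+\sum_{h:\,X_h>K}D_h,\qquad D_h=F(G_{X_h}+h)-F(G_{X_h}).$$
By (a) and (2) with $p=q$,
$$\mathbb E|F(G_K)-\mathbb EF(G_K)|\lesssim N^{1/q-1}K^{1-\alpha/q}+N^{-1/2}=o(N^{1/\alpha-1}).$$

By (a), hubs above $K'$ contribute $\lesssim K'^{\,1-\alpha}=o(N^{1/\alpha-1})$ in mean. For the others, (16) and the Mecke formula replace $D_h$ by $g(X_h,\hat w_h)$. The total mean error is $O(N^{-c}K^{1-\alpha})$, which is $o(N^{1/\alpha-1})$ for small $\varepsilon$.

With overwhelming probability there are fewer than $N^\rho$ hubs. We apply the coupling (13) to all of them, conditionally on their in-weights. It replaces the $\hat w_h$ by independent copies $a_h$ of $w_{n_0}$, with limits $W_h$ independent of the $X_h$. By (17) and Hölder's inequality, this also costs $o(N^{1/\alpha-1})$ in mean.

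Let $R_h$ be the remainder inside the norm in (18). These remainders are independent marks of the Poisson process of hubs. Bound their centred sum in $L^q$ over $X_h\le N^{1/\alpha}$, using von Bahr–Esseen, and in $L^1$ over $X_h>N^{1/\alpha}$. Both bounds are $C\rho N^{1/\alpha-1}\ln N$. Together with (12), this gives
$$\limsup_{N\to\infty}\ \mathbb E\left|\frac{F(G_\infty)}{(1-1/\alpha)p_0b_NN^{1/\alpha-1}\log_\mu N}+\Sigma_N\right|\le C\rho,$$
where $\Sigma_N$ is the centred version of $N^{-1/\alpha}\sum_{K<X_h\le K'}X_hW_h$.

Since $\mathbb EW^q<\infty$, we have $\mathbb P(XW>y)\sim A\,\mathbb E[W^\alpha]\,y^{-\alpha}$. The same two moment bounds show that removing the cutoffs $K$ and $K'$ changes $\Sigma_N$ by $o(1)$ in mean. The classical stable limit theorem [12] then gives $\Sigma_N\to S$, for every $\rho$. Letting $\rho\to0$ identifies the limit law of the normalized $F(G_\infty)$, and by (a) that of $F$ for exactly $N$ vertices.

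Finally, by (d), with probability tending to one $\langle d\rangle-\ell_N$ equals $F$ divided by the fraction of connected pairs. By (e), this fraction tends to $p_0$. The theorem follows. ∎

---

1. Albert, R., Jeong, H. and Barabási, A.-L., *Nature* **401**, 130–131 (1999).
2. Newman, M. E. J., Strogatz, S. H. and Watts, D. J., *Phys. Rev. E* **64**, 026118 (2001).
3. Chung, F. and Lu, L., *Proc. Natl Acad. Sci. USA* **99**, 15879–15882 (2002).
4. Dorogovtsev, S. N., Mendes, J. F. F. and Samukhin, A. N., *Nucl. Phys. B* **653**, 307–338 (2003).
5. Fronczak, A., Fronczak, P. and Hołyst, J. A., *Phys. Rev. E* **70**, 056110 (2004).
6. Sienkiewicz, J., Fronczak, P. and Hołyst, J. A., arXiv:cond-mat/0608273 (2006).
7. van der Hoorn, P. and Olvera-Cravioto, M., *Ann. Appl. Probab.* **28**, 1739–1792 (2018).
8. van der Hofstad, R., Hooghiemstra, G. and Van Mieghem, P., *Random Struct. Algorithms* **27**, 76–123 (2005).
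9. Cai, X. S. and Perarnau, G., arXiv:2003.04965 (2020).
10. Norros, I. and Reittu, H., *Adv. Appl. Probab.* **38**, 59–75 (2006).
11. Cao, J. and Olvera-Cravioto, M., arXiv:1712.03319 (2017).
12. Feller, W., *An Introduction to Probability Theory and Its Applications*, Vol. II, 2nd edn (Wiley, New York, 1971).
13. Sellke, T., *J. Appl. Probab.* **20**, 390–394 (1983).
14. Last, G. and Penrose, M., *Lectures on the Poisson Process* (Cambridge Univ. Press, 2017).
15. von Bahr, B. and Esseen, C.-G., *Ann. Math. Statist.* **36**, 299–303 (1965).
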